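# Minimally tough graphs of linear connectivity: a disproof of Kriesell's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph is minimally $t$-tough if its toughness is $t$ and deleting any edge lowers its toughness. Kriesell conjectured in 2003 that every minimally $1$-tough graph has a vertex of degree $2$. We disprove this conjecture. More strongly, for every rational $t>0$ there is $c>0$ such that, for all large $n$, some minimally $t$-tough graph on $n$ vertices has connectivity at least $cn$. Thus no function of the toughness bounds the minimum degree of minimally tough graphs, and the upper bound $n/3+1$ of Katona, Soltész and Varga for $t=1$ is best possible up to a constant factor. The theorem also proves a conjecture of Hasanvand and answers a question of his.

## 1. Introduction

Graphs are finite and simple. We write $\omega(G)$ for the number of components of $G$, $\delta(G)$ for its minimum degree, and $\kappa(G)$ for its connectivity. Following Chvátal [4], $G$ is *$t$-tough* if $|S|\ge t\,\omega(G-S)$ whenever $\omega(G-S)\ge2$. The *toughness* $\tau(G)$ of a noncomplete graph is the largest such $t$, and it is a rational number. The graph is *minimally $t$-tough* if $\tau(G)=t$ and $\tau(G-e)<t$ for every edge $e$.

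Every minimally $k$-connected graph has a vertex of degree $k$ (Halin [6]; see also Mader [13]). Kriesell proposed the analogue for toughness.

**Conjecture (Kriesell [11]).** Every minimally $1$-tough graph has a vertex of degree $2$.

Katona and Varga [10] conjectured more generally that every minimally $t$-tough graph has a vertex of degree $\lceil 2t\rceil$. These conjectures motivated much of the work on minimally tough graphs, including the theorem of Katona, Kovács and Varga [8] that recognizing them is DP-complete.

### Previous results

Katona, Soltész and Varga [9] proved that a minimally $1$-tough graph on $n$ vertices has minimum degree at most $n/3+1$. They also proved Kriesell's conjecture for claw-free graphs. It has since been verified for several other classes, including chordal graphs, $2K_2$-free graphs and $(K_1\cup P_4)$-free graphs. See [2] and the account in [5], where the conjecture is listed as open.

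Zheng and Sun [14] disproved the generalized conjecture with $4$-regular graphs whose toughness tends to $1$ from above. Cheng, Li and Liu [3] found further $4$-regular and $6$-regular counterexamples. Hasanvand [7] constructed families with minimum degree about $3t$, and found by computer examples with minimum degree $6t$ for $t=4$ and $t=6$. None of these graphs has toughness $1$.

Hasanvand conjectured that there is no constant $C$ such that every minimally $t$-tough graph has minimum degree at most $\lceil Ct\rceil$. He also asked whether, for fixed $t$, the minimum degree is bounded by some number $f(t)$.

### The new result

**Theorem 1.** For every rational $t>0$ there is $c>0$ such that, for every sufficiently large $n$, there is a minimally $t$-tough graph $H$ on $n$ vertices with
$$\delta(H)\ge\kappa(H)\ge cn .$$

This has the following consequences.

1. Kriesell's conjecture is false. It remains false if $2$ is replaced by any function that is $o(n)$, even if one asks only for a small vertex cut in place of a small degree.
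2. The generalized conjecture fails for every positive rational $t$.
3. Hasanvand's conjecture is true, and his question has a negative answer for every positive rational $t$.
4. For every fixed positive rational $t$, the largest minimum degree of an $n$-vertex minimally $t$-tough graph is $\Theta(n)$.

The proof is self-contained and uses no computation.

### Idea of the proof

We construct a graph $G$ of toughness $t$ all of whose $t$-tough spanning subgraphs are highly connected, and then take a minimal such subgraph. Pruning a graph in which prescribed edges cannot be deleted is the method used for the embedding theorem of [9]. Here the difficulty is that every vertex, including every auxiliary vertex, must meet many such edges.

Take $t=1$ for this sketch. The graph consists of a clique of *hubs* and many *gadgets* attached to it. Deleting suitable hubs allows a gadget to be cut off, for a net gain of one component. If the gadgets were single vertices, toughness would essentially be a Hall condition with surplus one, and a theorem of Lovász [12] would let us prune them to degree $2$. Our gadgets instead have a choice. A gadget can be cut off once we delete its *block* of hubs together with any one of several other sets of hubs, called its *sides*. The choice is implemented by a clique with pendant vertices, a device related to those in [1, 8].

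We arrange for three large sets of hubs to break even exactly. Combining two of them is unprofitable, because they compete for the same gadgets. Special gadgets, called *compensators*, let each of the three sets be extended in many ways while still breaking even. As a result, for every gadget and every hub $x$ in its block, some break-even set contains everything the gadget needs except $x$. The edge joining $x$ to the gadget then cannot be deleted. This applies to the compensators too, since those serving one of the three sets are handled by the other two.

## 2. The construction

### 2.1 Parameters

Write $t=a/b$ with $a,b$ positive integers, and put $\theta=\max\{t-1,0\}$. Then
$$\theta<t\le\theta+1 .$$

Choose integers $w,d\equiv1\pmod a$, with $w$ sufficiently large in terms of $a$ and $b$, and $d$ sufficiently large in terms of $w$. **In Sections 2–4, constants implicit in $O(\cdot)$ and $\Theta(\cdot)$ depend only on $a$ and $b$, and not on $w$ or $d$.** Put
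$$m=wd,\qquad D=\frac{m-1}{a},\qquad \lambda=\frac{3w}{2t},\qquad p=\lfloor\lambda\rfloor-1 .$$
Choose $q\in\{p-a+1,\dots,p\}$ so that $2p+q\equiv0\pmod a$ if $t\le1$, and $2p+q\equiv-1\pmod a$ if $t>1$. Put
$$N=pqd,\qquad r=4ap,\qquad s=a+rb .$$
Since $w$ is large,
$$1\le\lambda-p\le\lambda-q\le a+1,\qquad tp\ge tq\ge\tfrac54w,\qquad s\ge w\ge8t. \tag{1}$$

Define $R$ by
$$(2p+q)m=t(2N+R+1)+\theta. \tag{2}$$
The choice of $q$ and the congruence $m\equiv1\pmod a$ make $R$ an integer. Since $2tN=3pqm/\lambda$,
$$tR=m\Big(\frac{2p}{\lambda}(\lambda-q)+\frac q\lambda(\lambda-p)\Big)-t-\theta .$$
By (1), the expression in parentheses lies between $1$ and $3(a+1)$. Hence $0\le R=O(m)$.

Finally, put $L=2bD+R$. We have $tL=2(m-1)+tR$ and $N=\Theta(wm)$, so
$$L=\Theta(m)\qquad\text{and}\qquad L\le N. \tag{3}$$

### 2.2 Hubs

The set $X$ of *hubs* is a clique. It is the disjoint union of six cyclically ordered sets, called *circles*:
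$$U_0,U_1,U_2\ \text{ of size }pm,\qquad V_0,V_1,V_2\ \text{ of size }qm.$$
Subscripts of circles are read modulo $3$. Number the hubs of each circle $0,1,2,\dots$ in cyclic order.

Starting at hub $0$, divide each circle into *blocks* of $m$ consecutive hubs. Prefixes and suffixes of a block refer to this order. Divide each block $W$ into $s$ *parts* $W^1,\dots,W^s$, according to position in the block modulo $s$.

The *window of index $i$* in a circle is the arc of $m-1$ consecutive hubs starting at hub $iw+\lfloor w/2\rfloor$. We denote the windows by
$$U_j(i)\quad(i\in\mathbb Z_{pd}),\qquad V_j(i)\quad(i\in\mathbb Z_{qd}).$$
The *head* of a window consists of its first $w$ hubs. The heads partition each circle.

For $0\le e\le m-1$, a *near-block of type $e$* is the union of the prefix of length $e$ of a block and the suffix of length $m-1-e$ of either the same block or the preceding block. It has exactly $m-1$ hubs. Every window is a near-block, and so is $W\setminus\{x\}$ for every block $W$ and every $x\in W$.

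For $j\in\mathbb Z_3$, put
$$M_j=V_j\cup U_{j+1}\cup U_{j+2},$$
so that $|M_j|=(2p+q)m$. The complement $X\setminus M_j$ is the union of the two *$j$-regions*, $U_j$ and $V_{j+1}\cup V_{j+2}$.

For a region $Y$ and $1\le\ell\le D$, let $\mathcal P(Y,\ell)$ consist of the following subsets of $Y$:

- all block prefixes of length $a\ell$;
- all block suffixes of length $a(D-\ell+1)$;
- all near-blocks of type $e$ with $a(\ell-1)<e<a\ell$.

Each member lies in a single circle. A region has at most $2p$ blocks, so $|\mathcal P(Y,\ell)|\le2p\,(2+2(a-1))=r$.

A set $Z\subseteq X$ *serves* $(Y,\ell)$ if it contains a member of $\mathcal P(Y,\ell)$. Put
$$\pi_Z(Y)=|Z\cap Y|-a\cdot\#\{\ell: Z\text{ serves }(Y,\ell)\}.$$

**Lemma 2.** Let $Y$ be a region and let $Z\subseteq X$.

(a) If $Z\cap Y$ contains a near-block, then $Z$ serves $(Y,\ell)$ for every $\ell$.

(b) $\pi_Z(Y)\ge\max\{0,\ |Z\cap Y|-(m-1)\}$.

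*Proof.* (a) Let the near-block have type $e$. If $e\ge a\ell$, it contains a prefix of length $a\ell$. If $e\le a(\ell-1)$, it contains a suffix of length $a(D-\ell+1)$. Otherwise it is itself a member of $\mathcal P(Y,\ell)$.

(b) Since $aD=m-1$, we have $\pi_Z(Y)\ge|Z\cap Y|-(m-1)$. It remains to show that $\pi_Z(Y)\ge0$ when $|Z\cap Y|<m-1$. In that case $Z\cap Y$ contains no near-block. Take a longest block prefix and a longest block suffix contained in $Z\cap Y$, of lengths $e$ and $e'$. They are disjoint, since otherwise they would cover a block. At most $e/a$ indices $\ell$ are served by prefixes, and at most $e'/a$ by suffixes. Hence $\pi_Z(Y)\ge|Z\cap Y|-e-e'\ge0$. ∎

### 2.3 Gadgets

A *gadget* $B$ is specified by a block $W$ and a list of *sides* $P_1,\dots,P_r\subseteq X\setminus W$. If fewer than $r$ sides are specified, we repeat sides to fill the list.

The gadget consists of a clique $C=C_1\cup\dots\cup C_r$, where the $C_k$ are disjoint sets of size $a$, and of $rb$ disjoint *leaves*. Each leaf is a copy of $K_1$ or $K_2$. The choice is arbitrary, and $K_2$ is allowed only so that we can adjust the number of vertices at the end. Divide the leaves into $r$ groups of $b$ leaves, with vertex sets $A_1,\dots,A_r$, and put $A=A_1\cup\dots\cup A_r$. Add the following edges.

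- Join $C_k$ completely to $A_k\cup P_k$, for every $k$.
- For $1\le i\le a$, join the part $W^i$ completely to the $i$th vertex of every $C_k$.
- Assign the other $rb$ parts of $W$ bijectively to the leaves. Join a one-vertex leaf to all of its part. For a two-vertex leaf, split its part as evenly as possible in two, and join each vertex to its own half.

Every gadget is connected and has the following properties.

**(G1)** Every vertex of the gadget has at least $\lfloor m/(2s)\rfloor$ neighbours in $W$.

**(G2)** For every $k$, each hub of $W$ has exactly one neighbour in $C_k\cup A$. Hubs in different parts have different neighbours there.

Fix $Z\subseteq X$. For a block $W$, let $\beta(W)$ be the number of its parts that are not contained in $Z$, and put
$$\varphi(W)=\max\{0,\ 1-\beta(W)/t\}.$$
Call $W$ *live* if $\varphi(W)>0$. The *gain* of a gadget with block $W$ is $t\varphi(W)$ if $Z$ contains one of its sides, and $0$ otherwise. A gain is always at most $t$, and it is at most $\theta$ unless $W\subseteq Z$.

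**Lemma 3.** Let $B$ be a gadget and let $T\subseteq V(B)$. Call a component of $B-T$ *free* if it has no neighbour in $X\setminus Z$. If there are $f$ free components, then $tf-|T|$ is at most the gain of $B$.

*Proof.* Let $I=\{k:C_k\subseteq T\}$. The components of $B-T$ are the nonempty remainders of the leaves in the sets $A_k$ with $k\in I$, together with one further component if $|I|<r$. Thus $f\le b|I|+1$. If $f\le b|I|$, then $tf-|T|\le tb|I|-a|I|=0$, and we are done.

Suppose that $f=b|I|+1$. Then every component of $B-T$ is free, and there is an index $k\notin I$. Some vertex of $C_k$ survives, so $P_k\subseteq Z$. By (G2), the parts of $W$ not contained in $Z$ force $\beta(W)$ distinct vertices of $C_k\cup A$ into $T$. Hence $|T|\ge a|I|+\beta(W)$, and
$$tf-|T|\le t-\beta(W)\le t\varphi(W).\qquad∎$$

**Lemma 4.** Every block $W$ satisfies $|W\cap Z|\ge\varphi(W)m$. If $W$ is live, then $|W\cap Z|\ge3m/4$, and any $\lfloor w/2\rfloor$ consecutive hubs of $W$ include at least $w/4$ hubs of $Z$.

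*Proof.* By (1), each part has at most $\lceil m/s\rceil\le2m/s\le m/(4t)$ hubs. So $|W\setminus Z|\le\beta(W)m/(4t)$. This gives the first two claims, since a live block has $\beta(W)<t$. As $s\ge w$, any $\lfloor w/2\rfloor$ consecutive hubs of $W$ lie in distinct parts. If $W$ is live, at least $\lfloor w/2\rfloor-t\ge w/4$ of them lie in $Z$. ∎

### 2.4 The graph $G$

The graph $G$ consists of the clique $X$ and the gadgets listed below. The gadgets are pairwise disjoint, and no edges join different gadgets. Each gadget has an *address* $(W,i)$, where $W$ is its block and $i$ is a window index. Different gadgets have different addresses.

For each $j\in\mathbb Z_3$ we add two kinds of gadgets.

**Main gadgets on $U_j$.** For every block $W\subseteq U_j$ and every $i\in\mathbb Z_{qd}$, add a gadget with address $(W,i)$ and the two sides
$$V_{j+1}(i)\qquad\text{and}\qquad V_{j+2}(i).$$
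There are $N$ of these.

**Auxiliary gadgets on $V_j$.** There are $L=2bD+R$ of these. Give them distinct addresses $(W,i)$ with $W\subseteq V_j$ and $i\in\mathbb Z_{pd}$, distributed as evenly as possible over the $q$ blocks of $V_j$. This is possible because $L\le N$. They are of two types.

- For each of the two $j$-regions $Y$ and each $1\le\ell\le D$, there are $b$ *compensators* for $(Y,\ell)$. A compensator with address $(W,i)$ has the sides
$$U_{j+1}(i)\cup U_{j+2}(i)\cup P,\qquad P\in\mathcal P(Y,\ell).$$
- The remaining $R$ auxiliary gadgets are *fillers*. A filler with address $(W,i)$ has the single side $U_{j+1}(i)\cup U_{j+2}(i)$.

Every side of a gadget with address $(W,i)$ contains a window of index $i$.

## 3. The graph $G$ is $t$-tough

Let $\Gamma(Z)$ be the total gain of all gadgets with respect to $Z$.

**Proposition 5.** If $Z\subseteq X$ and $|Z|\ge2t$, then $|Z|-\Gamma(Z)\ge t$.

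*Proof.* Suppose instead that $|Z|-\Gamma(Z)<t$. We first show that $Z$ is close to one of $\varnothing,M_0,M_1,M_2$, and then rule out each possibility.

#### Step 1: the approximate shape of $Z$

Let $u_j$ be the average of $\varphi(W)$ over the blocks of $U_j$. Let $v_j$ be the fraction of the windows of $V_j$ that are contained in $Z$. Put
$$\mu=\tfrac23tN=pqm/\lambda=\Theta(wm).$$
By (1), every circle has size between $\mu$ and $\mu+O(m)$. Lemma 4 and the disjointness of heads give
$$|Z\cap U_j|\ge pm\,u_j\ge\mu u_j,\qquad |Z\cap V_j|\ge qm\,v_j\ge\mu v_j. \tag{4}$$

Define independent random vectors $\xi,\eta\in\{0,1\}^3$ as follows. The coordinates of $\xi$ are independent, with $\mathbb E\xi_j=u_j$. For $\eta$, choose one index $i\in\mathbb Z_{qd}$ uniformly at random, and let $\eta_j=1$ exactly when $V_j(i)\subseteq Z$. Thus $\mathbb E\eta_j=v_j$. The total gain of the main gadgets is
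$$\Gamma_{\rm main}=\tfrac32\mu\;\mathbb E\sum_j\xi_j\max\{\eta_{j+1},\eta_{j+2}\}.$$

Consider the integer-valued function
$$h(\xi,\eta)=2\sum_j(\xi_j+\eta_j)-3\sum_j\xi_j\max\{\eta_{j+1},\eta_{j+2}\}.$$
Write $\mathbf e_j$ for the $j$th unit vector and $|\cdot|$ for the sum of the coordinates. Then
$$h(\xi,\eta)=\begin{cases}2|\xi|&\text{if }\eta=\mathbf 0,\\ 2+2\xi_j-\xi_{j+1}-\xi_{j+2}&\text{if }\eta=\mathbf e_j,\\ 2|\eta|-|\xi|&\text{if }|\eta|\ge2.\end{cases}$$
So $h\ge0$, and $h$ has exactly four zeros: $(\mathbf 0,\mathbf 0)$ and the three points $(\mathbf e_{j+1}+\mathbf e_{j+2},\mathbf e_j)$.

We have the identity
$$|Z|-\Gamma_{\rm main}=\sum_j\big(|Z\cap U_j|-\mu u_j\big)+\sum_j\big(|Z\cap V_j|-\mu v_j\big)+\frac\mu2\,\mathbb Eh. \tag{5}$$
By (3), the auxiliary gadgets have total gain at most $3tL=O(m)$. Our assumption therefore bounds the left side of (5) above by $O(m)$. All seven terms on the right are nonnegative, by (4) and $h\ge 0$, so each of them is $O(m)$. In particular,
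$$\varepsilon:=\Pr[h\ne0]\le\mathbb Eh=O(1/w).$$

Denote the four zeros by $(\xi^{(k)},\eta^{(k)})$. The vectors $\xi^{(k)}$ are distinct, so independence gives
$$1-\varepsilon=\sum_k\Pr[\xi=\xi^{(k)}]\,\Pr[\eta=\eta^{(k)}]\le\max_k\Pr[\eta=\eta^{(k)}].$$
Fix $k$ attaining this maximum. The vectors $\eta^{(k)}$ are also distinct, so $(\xi,\eta)=(\xi^{(k)},\eta^{(k)})$ with probability at least $1-2\varepsilon$. Hence each $u_j$ and each $v_j$ is within $O(1/w)$ of the corresponding coordinate of this zero.

Let $M\in\{\varnothing,M_0,M_1,M_2\}$ be the union of the circles whose coordinate in this zero is $1$. Each term of (5) is $O(m)$, and $\mu/w=O(m)$. It follows that
$$|Z\setminus M|=O(m),\qquad\text{and}\qquad v_j=1-O(1/w)\ \text{ if }M=M_j. \tag{6}$$
By Lemma 4, only $O(1)$ blocks outside $M$ are live. Also, no circle outside $M$ is contained in $Z$, because circles have size $\Theta(wm)$.

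#### Step 2: the case $M=\varnothing$

There are $O(1)$ live blocks, and $Z$ contains at most $|Z|/w$ windows. The address of a gadget with positive gain consists of a live block and the index of a window contained in $Z$. Hence $\Gamma(Z)=O(|Z|/w)$, which is at most $|Z|/2$ for large $w$. Thus $|Z|-\Gamma(Z)\ge|Z|/2\ge t$, a contradiction.

#### Step 3: the case $M=M_j$, gadgets with block in $M$

The three cases are identical, so assume $M=M_0$. Write $Y_1=U_0$ and $Y_2=V_1\cup V_2$ for the two $0$-regions. Let $\rho$ be the number of indices $i$ for which both $V_1(i)$ and $V_2(i)$ are contained in $Z$.

Call $t$ minus the gain of a gadget its *loss*. We claim that the $2N$ main gadgets on $U_1$ and $U_2$ have total loss at least
$$|M_0\setminus Z|-w\rho. \tag{7}$$

First consider the $v_0qd$ indices $i$ with $V_0(i)\subseteq Z$. By (1) and (6), $tv_0qd\ge wd=m$. By Lemma 4, the gadgets with these indices have total loss
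$$tv_0qd\sum_{W\subseteq U_1\cup U_2}(1-\varphi(W))\ \ge\ |(U_1\cup U_2)\setminus Z|.$$

Next consider the indices $i$ with $V_0(i)\not\subseteq Z$. Since the heads partition $V_0$, there are at least $|V_0\setminus Z|/w$ of them. For all but at most $\rho$ of them, $V_1(i)$ or $V_2(i)$ also fails to lie in $Z$. For such an index, either all $p$ main gadgets of that index on $U_2$, or all $p$ on $U_1$, have gain zero. Their total loss is $tp\ge w$. So these indices contribute a loss of at least $|V_0\setminus Z|-w\rho$. This proves (7).

By (2) and (7), these main gadgets and the $R$ fillers on $V_0$ together have gain at most
$$t(2N+R)-|M_0\setminus Z|+w\rho=|Z\cap M_0|-t-\theta+w\rho .$$

For $k=1,2$, the $b$ compensators on $V_0$ for $(Y_k,\ell)$ have total gain at most $tb=a$. They have gain zero unless $Z$ serves $(Y_k,\ell)$. So the compensators on $V_0$ have total gain at most
$$\sum_{k=1}^2\big(|Z\cap Y_k|-\pi_Z(Y_k)\big).$$

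Let $\Gamma_{\rm out}$ be the total gain of the gadgets whose block lies outside $M_0$. Put $\pi_1=\pi_Z(Y_1)$ and $\pi_2=\pi_Z(Y_2)-w\rho$. The two estimates give
$$|Z|-\Gamma(Z)\ge t+\theta+\pi_1+\pi_2-\Gamma_{\rm out}.$$
To reach a contradiction, it remains to prove
$$\Gamma_{\rm out}\le\theta+\pi_1+\pi_2. \tag{8}$$

#### Step 4: gadgets with block outside $M$

Let $f_k=O(1)$ be the number of live blocks in $Y_k$, and let $\nu_k$ be the number of windows contained in $Z\cap Y_k$.

Every side of a main gadget on $U_0$ is a window in $Y_2$. Every side of an auxiliary gadget on $V_1$ or $V_2$ contains a window in $Y_1$. In both cases, that window has the index given in the gadget's address. Therefore at most
$$f_1\nu_2+f_2\nu_1 \tag{9}$$
gadgets contribute to $\Gamma_{\rm out}$.

If $\nu_2\le1$, then $\rho=0$. So whenever $\nu_k\le1$, we have $\pi_k=\pi_Z(Y_k)\ge0$ by Lemma 2(b). We claim further that
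$$f_k+\nu_k\ge2\quad\Longrightarrow\quad\pi_k\ge\frac w4\max\{\nu_k,1\}. \tag{10}$$

Suppose that a circle outside $M_0$ has $\nu\ge1$ windows contained in $Z$. Cut this circle at a hub outside $Z$, and order these windows from left to right. The last window and the heads of the others are pairwise disjoint. So the circle contains at least $m-1+w(\nu-1)$ hubs of $Z$. We now apply Lemma 2(b) in four cases.

- *$\nu_k\ge2$, and these windows lie in one circle.* Then $\rho=0$ if $k=2$, so $\pi_k\ge w(\nu_k-1)\ge w\nu_k/2$.

- *$\nu_k\ge2$, and these windows lie in two circles.* Then $k=2$, and
$$|Z\cap Y_2|\ge2(m-1)+w(\nu_2-2)\ge m-1+w\nu_2.$$
Since $\rho\le\nu_2/2$, we get $\pi_2\ge w\nu_2/2$.

- *$\nu_k\le1$ and $f_k\ge2$.* Lemma 4 gives $|Z\cap Y_k|\ge3m/2$, so $\pi_k\ge m/2\ge w/4$.

- *$\nu_k=f_k=1$.* A window misses the first $\lfloor w/2\rfloor$ hubs of the block in which it starts and the last $\lfloor w/2\rfloor$ hubs of the next block. It misses all other blocks entirely. By Lemma 4, the live block therefore contains at least $w/4$ hubs of $Z$ outside the window. Hence $\pi_k\ge w/4$.

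This proves (10).

Suppose that $f_k+\nu_k\ge2$ for at least one $k$. Then (10) gives $\pi_1+\pi_2\ge w(\nu_1+\nu_2)/8$, because a region to which (10) does not apply has $\nu_k\le1$ and $\pi_k\ge0$. On the other hand, (9) gives $\Gamma_{\rm out}=O(\nu_1+\nu_2)$. Since $w$ is large, (8) follows.

Otherwise $f_k+\nu_k\le1$ for both $k$. Then $\pi_1,\pi_2\ge0$, and by (9) at most one gadget contributes to $\Gamma_{\rm out}$. If there is none, or if its block is not contained in $Z$, then $\Gamma_{\rm out}\le\theta$. If its block is contained in $Z$, then Lemma 2(b) gives $\pi_1+\pi_2\ge1$, while $\Gamma_{\rm out}\le t\le\theta+1$. So (8) holds in every case, and the proposition is proved. ∎

**Corollary 6.** The graph $G$ is $t$-tough.

*Proof.* Suppose that $\omega(G-S)\ge2$, and put $Z=S\cap X$. Since $X$ is a clique, at most one component of $G-S$ contains a hub. Every other component is a free component of $B-S$ for some gadget $B$. There is at least one such component, so (G1) gives $|Z|\ge\lfloor m/(2s)\rfloor\ge2t$. Summing Lemma 3 over all gadgets and applying Proposition 5, we obtain
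$$t\,\omega(G-S)\le t+\Gamma(Z)+|S\setminus X|\le|Z|+|S\setminus X|=|S|.\qquad∎$$

## 4. Edges that cannot be deleted

To *open* a gadget at its side $P_k$ means to delete $C\setminus C_k$. This deletes $(r-1)a$ vertices and splits the gadget into
$$\gamma=(r-1)b+1$$
components, namely $C_k\cup A_k$ and the leaves outside $A_k$. All hubs adjacent to these components lie in $W\cup P_k$, where $W$ is the block of the gadget. Note that
$$(r-1)a-t\gamma=-t. \tag{11}$$

Fix $j\in\mathbb Z_3$ and near-blocks $F\subseteq U_j$ and $F'\subseteq V_{j+1}\cup V_{j+2}$. Put $Z=M_j\cup F\cup F'$. Call a gadget *active* if its block lies in $M_j$. The active gadgets are the $2N$ main gadgets on $U_{j+1}$ and $U_{j+2}$ and the $L$ auxiliary gadgets on $V_j$.

Each active gadget has a side contained in $Z$. This is immediate for main gadgets and fillers, and follows from Lemma 2(a) for compensators. Delete $Z$, and open each active gadget at such a side. We call the set $S$ of deleted vertices a *standard cut* for $(j,F,F')$.

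Each active gadget contributes $\gamma$ components to $G-S$. Each inactive gadget is intact. Its block is not contained in $Z$, because $|F|=|F'|=m-1$, so it has a neighbour in the clique $X\setminus Z$. Thus the rest of $G-S$ is a single component. By (11), (2) and the identity $2tbD=2(m-1)$,
$$|S|-t\,\omega(G-S)=|M_j|+2(m-1)-t(2N+R+2bD)-t=\theta. \tag{12}$$

We will modify standard cuts as follows. Let $H$ be a spanning subgraph of $G$. Obtain $S'$ from a standard cut by deleting $z\in\{0,1\}$ further hubs and opening $g$ inactive gadgets. Suppose that at least $g\gamma$ components of $H-S'$ lie inside these $g$ gadgets. Each active gadget still contributes at least $\gamma$ components, and at least one further component contains a hub. So $H-S'$ is disconnected, and (11) and (12) give
$$|S'|-t\,\omega(H-S')\le\theta+z-gt. \tag{13}$$

**Lemma 7.** Let $B$ be a gadget with block $W$, let $P_k$ be any of its sides, and let $x\in W$. There is a standard cut $S$ for which $B$ is inactive, $x\notin S$, and $P_k\cup(W\setminus\{x\})\subseteq S$.

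*Proof.* If $B$ is a main gadget on $U_j$, take a standard cut for $(j,\,W\setminus\{x\},\,P_k)$.

Now let $B$ be an auxiliary gadget on $V_{j'}$ with address $(W,i)$. Then
$$P_k=U_{j'+1}(i)\cup U_{j'+2}(i)\cup P,$$
where $P$ is empty or lies in one of the circles $U_{j'}$, $V_{j'+1}$, $V_{j'+2}$. Each of these circles lies in $M_j$ for some $j\ne j'$, so we can choose $j\ne j'$ with $P\subseteq M_j$. One of the two displayed windows is $U_j(i)$, and the other lies in $M_j$. Take a standard cut for $(j,\,U_j(i),\,W\setminus\{x\})$. ∎

**Corollary 8.** $\tau(G)=t$.

*Proof.* Corollary 6 gives $\tau(G)\ge t$. If $t\le1$, then $\theta=0$, and (12) gives $\tau(G)\le t$. If $t>1$, take any cut from Lemma 7, delete $x$, and open $B$ at $P_k$. Then (13) applies with $H=G$ and $z=g=1$. Its right side is $\theta+1-t=0$, so again $\tau(G)\le t$. ∎

**Lemma 9.** Let $H$ be a $t$-tough spanning subgraph of $G$.

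(a) $H$ contains every edge of $G$ between a gadget and its block.

(b) In every gadget, $H[C_k\cup A_k]$ is connected for every $k$.

(c) Let $W\subseteq U_j$ be a block, let $j'\ne j$, and let $i\in\mathbb Z_{qd}$. Then $H$ has an edge between the first $bw$ hubs of $V_{j'}(i)$ and one of the gadgets with addresses $(W,i),\dots,(W,i+b)$.

*Proof.* For (a) and (b), fix a gadget $B$ with block $W$, an index $k$, and a hub $x\in W$. Take the cut from Lemma 7 and open $B$ at $P_k$, obtaining $S'$. By (G2), exactly one edge of $G-S'$ leaves $B-S'$. It is the edge $e$ from $x$ to $C_k\cup A$.

If $e\notin E(H)$, then at least $\gamma$ components of $H-S'$ lie inside $B$. The same holds if $H[C_k\cup A_k]$ is disconnected: in that case $H[C_k\cup A]$ has at least $\gamma+1$ components, and only one of them contains an end of $e$. In either case, (13) with $z=0$ and $g=1$ gives
$$|S'|-t\,\omega(H-S')\le\theta-t<0,$$
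contradicting the toughness of $H$. This proves (b). It also proves (a), since every edge between $B$ and $W$ occurs as $e$ for some $k$ and $x$.

For (c), let $J$ be the set of the first $bw$ hubs of $V_{j'}(i)$, and suppose that there is no such edge. The windows $V_{j'}(i),\dots,V_{j'}(i+b)$ all lie in $J\cup V_{j'}(i+b)$. Choose $x\in W$ and take a standard cut for $(j,\,W\setminus\{x\},\,V_{j'}(i+b))$. Delete $x$, and open each of the $b+1$ gadgets at its side in $V_{j'}$, obtaining $S'$.

In $H-S'$, no vertex of these gadgets is adjacent to a hub. So (13) applies with $z=1$ and $g=b+1$, and gives
$$|S'|-t\,\omega(H-S')\le\theta+1-(b+1)t=(\theta-t)+(1-a)<0.$$
This is again a contradiction. ∎

## 5. Proof of Theorem 1

Put
$$K=\min\Big\{\Big\lfloor\frac m{2s}\Big\rfloor,\ \Big\lfloor\frac Lq\Big\rfloor,\ \Big\lfloor\frac d{b+1}\Big\rfloor\Big\}.$$
A block in $U_j$ carries $qd$ gadgets, and a block in $V_j$ carries at least $\lfloor L/q\rfloor$. So every block carries at least $K$ gadgets.

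Lemma 9(a), with (G1) and (G2), already shows that every $t$-tough spanning subgraph of $G$ has minimum degree at least $K$. The other two parts of Lemma 9 give connectivity.

**Proposition 10.** Every $t$-tough spanning subgraph $H$ of $G$ is $K$-connected.

*Proof.* Let $Q\subseteq V(G)$ with $|Q|<K$. The *cluster* of a block $W$ consists of $W$ and all gadgets with block $W$. The clusters partition $V(G)$.

We first show that the vertices of a cluster outside $Q$ lie in one component of $H-Q$. Choose a gadget $B$ with block $W$ that avoids $Q$. Since $|W^1|\ge K$, we can also choose $x\in W^1\setminus Q$. By Lemma 9(a) and (b), each set $C_k\cup A_k$ in $B$ is connected in $H$ and contains a neighbour of $x$. So $B$ lies in one component of $H-Q$.

By Lemma 9(a), every hub of $W\setminus Q$ has a neighbour in $B$ in the graph $H$. By Lemma 9(a) and (G1), every gadget vertex of the cluster has a neighbour in $W\setminus Q$ in $H$. This proves the claim about clusters.

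Next, let $W\subseteq U_j$ and $W'\subseteq V_{j'}$ be blocks with $j\ne j'$. The windows starting in $W'$ have $d$ consecutive indices. Among these indices, choose $K$ disjoint runs $i,i+1,\dots,i+b$. For each run, the first $bw$ hubs of $V_{j'}(i)$ lie in $W'$, and these sets are disjoint for different runs. Different runs also correspond to different gadgets with block $W$.

Lemma 9(c) therefore gives $K$ vertex-disjoint edges of $H$ between the clusters of $W$ and $W'$. At least one of them avoids $Q$. Thus, for any two consecutive circles in the sequence
$$U_0,\ V_1,\ U_2,\ V_0,\ U_1,\ V_2,$$
every cluster of one is joined in $H-Q$ to every cluster of the other. Hence $H-Q$ is connected. ∎

Now fix $w$, and with it $p,q,r,s$, and let $d$ grow. If every leaf is a single vertex, then $G$ has
$$n_0(d)=3(p+q)m+3(N+L)\,r(a+b)$$
vertices. This is an affine function of $d$ with positive slope.

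Given a large $n$, take the largest $d\equiv1\pmod a$ with $n_0(d)\le n$. The difference $n-n_0(d)$ is bounded independently of $n$. Make exactly that many leaves copies of $K_2$, so that $G$ has $n$ vertices. By (3), $K$ grows linearly with $d$. Hence $K\ge cn$ for a constant $c>0$ depending only on $t$.

Let $H$ be an edge-minimal $t$-tough spanning subgraph of $G$. By Corollary 8,
$$t\le\tau(H)\le\tau(G)=t.$$
By minimality, $\tau(H-e)<t$ for every edge $e$ of $H$. So $H$ is minimally $t$-tough, and Proposition 10 gives
$$\delta(H)\ge\kappa(H)\ge K\ge cn.\qquad∎$$

## 6. Remaining questions

We have not optimized the construction. The constant $c$ is very small, and the graphs are very large. Two quantitative questions remain for $t=1$.

1. What is the smallest counterexample to Kriesell's conjecture? The computer search in [7] shows that it has at least $12$ vertices.
2. What is the supremum of the constants $c$ for which Theorem 1 holds? It is positive by our result, and at most $1/3$ by [9].
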